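\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\hfr}{\mathfrak h}
\newcommand{\pfr}{\mathfrak p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
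\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}

\title{On the rigidity of parahoric group schemes over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L15, 14D23, 20G10}
\keywords{Bruhat--Tits group scheme, parahoric groups, deformations, loop groups}

\begin{document}

\begin{abstract}
Let $\cG$ be a smooth affine group scheme with connected fibres over an arbitrary scheme. Suppose that one geometric fibre of $\cG$ is the special fibre of a parahoric group scheme of an adjoint semisimple group. Under a tameness assumption we determine $\cG$, modulo an \'etale centre, on an \'etale neighbourhood of this fibre. This is the analogue in Bruhat--Tits theory of the rigidity of reductive group schemes. Apart from two infinite series and three further cases, $\cG$ comes from the group schemes of Pappas and Zhu by Weil restriction along monic polynomials. Each exceptional fibre has exactly one more parameter, which we realize by a group scheme on the quotient of a plane by a dihedral group. It follows that group schemes with tame parahoric fibres form a smooth algebraic stack over $\ZZ$.
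\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a scheme and let $\cG$ be a smooth affine $X$-group scheme with connected fibres. If one geometric fibre of $\cG$ is reductive, then $\cG$ is a Chevalley group on an \'etale neighbourhood of that fibre \cite[XIX, XXII, XXIII]{sga3}. This theorem of Demazure and Grothendieck is the reason why reductive group schemes can be defined by a condition on fibres. The purpose of this paper is to prove the corresponding theorem for \emph{parahoric} fibres.

Bruhat and Tits \cite{bt} constructed parahoric group schemes over discrete valuation rings, and indicated how one might pass to other bases. Such group schemes have since been constructed over two-dimensional bases by Pappas--Zhu \cite{pz} and Levin \cite{levin}, and over more general bases by Louren\c{c}o \cite{lou} and Balaji--Pandey \cite{bp,bp2}. In each case one starts from a reductive generic fibre and from data along a divisor. We address the converse problem, that of \emph{recognizing} such a group scheme from a single fibre. We make no assumption on the base, which may be non-reduced, and none on the other fibres.

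\subsection{Assumptions on the characteristic}\label{tame}
A \emph{parahoric datum} is a triple $\Delta=(G,\sigma,J)$. Here $G$ is a pinned split adjoint simple group, $\sigma$ is a pinned automorphism of order $r\in\{1,2,3\}$, and $J$ is a proper subset of the set $\{0,\dots,\ell\}$ of nodes of the affine diagram of $(G,\sigma)$. We set
\[
N_\Delta:=r\cdot|Z(G^{\rm sc})|,\qquad \Lambda_\Delta:=\ZZ[1/N_\Delta,\zeta_{2r}].
\]
The ring $\Lambda_\Delta$ is \'etale over $\ZZ$. \emph{Our only assumption is that $N_\Delta$ is invertible.} For instance, the split groups of types $G_2$, $F_4$ and $E_8$ are allowed in all characteristics.

\subsection{Statement of the main results}

\begin{defi}\label{exotic}
The datum $\Delta$ is called \emph{exotic} if it occurs in the table below. The relative root system $\Phi$ is numbered as in Bourbaki.
\begin{center}
\begin{tabular}{lll}
\toprule
Affine type & $\Phi$ & $J$\\
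\midrule
$A_{2\ell-1}^{(2)}$, $\ell\ge3$ & $C_\ell$ & $\{2,\dots,\ell\}$\\
$D_{\ell+1}^{(2)}$, $\ell\ge2$ & $B_\ell$ & $\{1,\dots,\ell-1\}$\\
$D_4^{(3)}$ & $G_2$ & $\{1,2\}$, $\{0,2\}$ or $\{2\}$\\
\bottomrule
\end{tabular}
\end{center}
\end{defi}

In Part~\ref{part1} we attach to each $\Delta$ a smooth affine group scheme $\cP_\Delta$ over $\Lambda_\Delta[y,z]$. If $\Delta$ is not exotic, it does not depend on $y$ and is the group scheme of \cite{pz}. If $\Delta$ is exotic, it degenerates along a singular curve $z^2=4y^m$ with $m\in\{3,4,6\}$. For a $\Lambda_\Delta$-algebra $R$, an element $y\in R$ and a monic polynomial $f\in R[z]$, we put
\[
\cP_\Delta(y,f):=\Res_{(R[z]/f)/R}\big(\cP_\Delta\otimes R[z]/f\big).
\]

\begin{defi}
A \emph{tame parahoric group} over an algebraically closed field $k$ is a finite product of groups $\cP_\Delta(0,z^e)$, where $e\geq1$ and $N_\Delta\in k^\times$.
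\end{defi}

These are the special fibres of the parahoric group schemes of the adjoint groups $\prod\Res_{F_i/F}G_i$, where $F$ is a complete discretely valued field with residue field $k$ and the absolutely simple groups $G_i$ satisfy the assumption of Section~\ref{tame}. The exponents $e$ are the degrees $[F_i:F]$. The extensions $F_i/F$ may be wildly ramified.

\begin{thm}\label{main}
Let $\cG$ be a smooth affine group scheme with connected fibres over a scheme $X$. Suppose that its geometric fibre at a point $\xi\in X$ is a tame parahoric group $\prod_i\cP_{\Delta_i}(0,z^{e_i})$. Then on an \'etale neighbourhood of $\xi$ there are functions $y_i$, monic polynomials $f_i$ of degree $e_i$ and a surjective \'etale homomorphism
\[
q\colon\cG\longrightarrow\prod_i\cP_{\Delta_i}(y_i,f_i)
\]
whose kernel is the centre of $\cG$. In particular, $q$ is an isomorphism if the fibres of $\cG$ have trivial centre.
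\end{thm}

The passage to the quotient by the centre is needed in general, and the other isogeny types follow from the adjoint one; see Remarks~\ref{centre} and~\ref{isogeny}. For split groups the theorem takes the following form.

\begin{cor}\label{split}
Suppose that the geometric fibre of $\cG$ at $\xi$ is $\cP_\Delta(0,z)$, with $r=1$. Then on an \'etale neighbourhood of $\xi$, the group scheme $\cG$ is the pull-back of $\cP_\Delta$ along $z\mapsto g$ for a single function $g$.
\end{cor}

For $g=z_1\cdots z_n$ one obtains the adjoint form of the $n$-parahoric group scheme of \cite{bp} with $n$ equal weights.

\begin{thm}\label{stack}
The smooth affine group schemes all of whose geometric fibres are tame parahoric groups form an algebraic stack $\mathrm{Par}$, smooth over $\ZZ$. The products of the families $\cP_\Delta(y,f)$ give a smooth atlas, and the adjoint semisimple group schemes form a dense open substack.
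\end{thm}

The last theorem says that the list in Definition~\ref{exotic} is exact.

\begin{thm}\label{first}
Let $H=\cP_\Delta(0,z^e)$ over an algebraically closed field. The first-order deformations of $H$ obtained by varying $f$ fill the space $H^2(H,\Lie H)$ if $\Delta$ is not exotic. If $\Delta$ is exotic, they form a hyperplane, and varying $y$ gives a complement.
\end{thm}

We do not treat the primes dividing $N_\Delta$. Nor do we treat the closed fibres of $n$-parahoric group schemes with distinct weights, which are in general not parahoric groups.

\subsection{An outline of the strategy of proof}
The group $H$ is a quotient of a positive loop group $P$. The cohomology of $P$ is more accessible than that of $H$, because it equals that of an Iwahori subgroup, to which one can apply Demazure's rank one argument \cite{dem} at \emph{every} affine simple root. In this way we show that $H^2(P,\Lie H)$ vanishes outside the exotic cases (Section~\ref{cohomology}). A deformation of $H$ is then again a quotient of $P$, and it remains to see how a congruence subgroup can move (Section~\ref{firstorder}). In the exotic cases one Serre relation deforms as well. Finally, we use the big cell to pass from Artinian rings to \'etale neighbourhoods (Section~\ref{proofs}).

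\subsection{Other related results}
Our models are invariant direct images in the sense of Balaji--Seshadri \cite{bs}; see also \cite{pr}. Balaji and Pandey \cite{bp} apply this construction to covers ramified along normal crossing divisors. The exotic models use non-abelian inertia groups instead. In characteristic zero, Lemma~\ref{characters} corresponds to the low-degree part of the theorem of Garland and Lepowsky \cite{gl}. Deformations of current Lie algebras have a literature of their own, for which we refer to \cite{gz}. Ganapathy \cite{gan} shows that truncations of a parahoric group scheme depend only on truncations of the local field; there both group schemes being compared are assumed to be parahoric.

\subsection*{Frequently occurring notation and conventions}
The field $k$ is an algebraically closed $\Lambda_\Delta$-algebra, and we write $\Lambda=\Lambda_\Delta$. Cohomology means rational cohomology \cite{jan}. Identity components are taken fibrewise.
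\begin{center}
\begin{tabular}{ll}
\toprule
$T$, $S=T^\sigma$ & the maximal torus of $G$ and its fixed subtorus\\
$a_i$, $\alpha_i$ & the simple affine roots and their gradients\\
$I\subset P$, $\pfr$ & the Iwahori group, the parahoric group of type $J$, and $\Lie P$\\
$H$, $\hfr$ & the group $\cP_\Delta(0,z^e)$ and its Lie algebra $\pfr/z^e\pfr$\\
\bottomrule
\end{tabular}
\end{center}

\part{The models}\label{part1}

\section{Loop groups and the standard models}

\subsection{Lie data}\label{liedata}
We recall some standard facts; see \cite{bt} and \cite[Chapter 8]{kac}. Let $u^r=z$, and let $G_\sigma$ be the quasi-split form of $G$ over $k(\!(z)\!)$ defined by $\sigma$ and $k(\!(u)\!)$. Its relative root system $\Phi\subset X^*(S)$ has basis $\alpha_1,\dots,\alpha_\ell$. Let $\delta$ be the weight of $u$ for the rotation of loops. The weights of the Lie algebra of $G_\sigma$ are the multiples $n\delta$ and the affine roots $\alpha+n\delta$. The latter have multiplicity one. The simple affine roots are $a_i=\alpha_i$ for $i\ge1$ and $a_0=\alpha_0+\delta$. We fix a root vector $e_i$ of weight $a_i$, and we write
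\[
\delta=\textstyle\sum_i g_ia_i,\qquad \hgt\big(\sum_i c_ia_i\big)=\sum_i c_i .
\]

We say that we are in \emph{case} (T) if $r>1$ and $\Phi$ is reduced. Outside case (T), $-\alpha_0$ is the highest root of $\Phi$. In case (T) it is the highest short root, and a long root $\alpha$ gives an affine root $\alpha+n\delta$ only when $r\mid n$. Hence a difference $\alpha_j-\alpha_i$ belongs to $\Phi$ only in case (T), and then only for one pair $\{i,j\}=\{0,j_0\}$:
\begin{center}
\begin{tabular}{lcccc}
\toprule
& $A^{(2)}_{2\ell-1}$ & $D^{(2)}_{\ell+1}$ & $E^{(2)}_6$ & $D^{(3)}_4$\\
\midrule
$j_0$ & $1$ & $\ell$ & $3$ & $1$\\
$g_{j_0}$ & $1$ & $1$ & $3$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
For this pair $\langle\alpha_j,\alpha_i^\vee\rangle=2-r$. In case (T) we also have $\hgt\delta>r$, and $r!$ is invertible in $\Lambda$.

Fix a rational point $\theta$ of the closed alcove with $J=\{i: a_i(\theta)=0\}$, normalized by $\delta(\theta)=1$. The weights of $\hfr$ are the weights $a$ with $0\le a(\theta)<re$.

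\subsection{The properties of the models}

\begin{prop}\label{models}
For each $\Delta$ there is a smooth affine group scheme $\cP_\Delta\supset S$ with connected fibres over $A=\Lambda[y,z]$ which has the following properties.
\begin{enumerate}
\item[(M1)] Its restriction to the disc $y=0$, $\Spec k[[z]]$, is the parahoric group scheme of type $\Delta$.
\item[(M2)] For any $(y_0,z_0)\in k^2$, its restriction to the disc $y=y_0$, $\Spec k[[z-z_0]]$, is the parahoric group scheme of a datum $\Delta'$ with $N_{\Delta'}\in k^\times$. If $\Delta'$ is exotic, then $y_0=z_0=0$.
\item[(M3)] The centralizer of $S$ is $\cT=\prod_{i=1}^\ell\Res_{A_i/A}\GG_m$, with $A_i$ finite locally free over $A$. The weight space of $\alpha_i$ in $\Lie\cP_\Delta$ is an invertible $A_i$-module, on which $\cT$ acts through its $i$th factor.
\end{enumerate}
\end{prop}

Property (M3) passes to the groups $\cP_\Delta(y,f)$ and to their products, which are again smooth and affine with connected fibres. It shows that $\cT$ is a closed subgroup of the linear group of the sum of the simple root spaces. In particular, these groups have trivial centre, and their Lie algebras have no invariants.

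\subsection{The standard model}\label{standard}
Write $\theta=\lambda/d$ with $\lambda\in X_*(S)$. Put $m=rd$, $u=w^d$ and $z=w^m$, and identify $\mu_r$ with $\langle\sigma\rangle$. Let $\zeta\in\mu_m$ act on $w$ by scaling, and on $G$ by conjugation by $\lambda(\zeta)$ composed with $\zeta^d\in\langle\sigma\rangle$. The group scheme of equivariant maps
\[
\big(\Res_{\Lambda[w]/\Lambda[z]}G\big)^{\mu_m}
\]
is affine, and it is smooth since $\mu_m$ is linearly reductive \cite[A.8.10]{cgp}. Where $z$ is invertible it is a form of $G$. Over $z=0$ it is an extension of $G^{\mu_m}$ by a connected unipotent group. Its identity component is therefore the complement of a Cartier divisor, hence affine. We call it the \emph{standard model}.

Conjugation by $\lambda(w)^{-1}$ identifies its generic fibre with $G_\sigma$, and a vector of weight $a$ corresponds to a monomial of degree $d\cdot a(\theta)$ in $w$. Thus its torus and its root groups are those of the parahoric group scheme at $\theta$, and the two group schemes agree over $k[[z]]$ by \cite[1.2.13, 1.2.14]{bt}. Property (M3) holds with the rings $\Lambda[z]$ and $\Lambda[u]$, because $\sigma$ permutes the coordinates of the adjoint torus $T$. This proves Proposition~\ref{models} for non-exotic $\Delta$.

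\section{The exotic models}\label{exoticmodels}

\subsection{Dihedral covers}
Let $\Delta$ be exotic, and leave aside for now the case $J=\{2\}$ of type $D_4^{(3)}$. Let $\lambda\in X_*(S)$ be the coweight dual to $\alpha_{j_0}$. For $r=2$ we have $\lambda=\omega+\sigma\omega$, where $\omega$ is a minuscule coweight of $G$. For $r=3$ let $\tau$ be a pinned involution of $G$. Define automorphisms $\rho$ and $s$ of $G$ as follows.
\begin{center}
\begin{tabular}{lllll}
\toprule
& $\theta$ & $m$ & $\rho$ & $s$\\
\midrule
$r=2$ & $\lambda/2$ & $4$ & $\omega(-1)\sigma$ & $\sigma$\\
$r=3$, $J=\{1,2\}$ & $0$ & $3$ & $\sigma$ & $\tau$\\
$r=3$, $J=\{0,2\}$ & $\lambda/2$ & $6$ & $\lambda(-1)\sigma$ & $\tau$\\
\bottomrule
\end{tabular}
\end{center}
They generate a dihedral group $\Gamma$ whose order $2m$ is invertible in $\Lambda$.

Two elements $t\sigma$ and $t'\sigma$ are conjugate under $T$ when the coordinates of $t$ and $t'$ have the same product over each $\sigma$-orbit of nodes. Hence $\rho$ is conjugate under $T$ to a generator of the $\mu_m$-action of Section~\ref{standard}. Moreover $\gfr^\rho\subset\gfr^\sigma$, where $\gfr=\Lie G$. For $r=3$ this holds because $\sigma$ is a power of $\rho$. For $r=2$ it holds because $\gfr^\rho$ is the Levi subalgebra of $\gfr^\sigma$ with simple roots $J$. Consequently
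\begin{equation}\label{fixed}
\gfr^\rho=\gfr^\Gamma .
\end{equation}

Let $\Gamma$ act on $V=\Spec\Lambda[w,w']$ by $\rho(w,w')=(\zeta_mw,\zeta_m^{-1}w')$ and $s(w,w')=(w',w)$. Then $V/\Gamma=\Spec A$, with
\[
y=ww',\qquad z=w^m+w'^m .
\]
We define $\cP_\Delta$ to be the identity component of the smooth affine group scheme
$\cQ:=(\Res_{V/\Spec A}G)^\Gamma$.

\begin{proof}[Proof of Proposition~\ref{models} in these cases]
\emph{Step 1: Affineness.} It suffices to show that the closed subset $\cQ\setminus\cP_\Delta$ is a divisor. The component group of the fibre below $v\in V$ is that of $G^{\Gamma_v}$. So the assertion is clear away from the origin. For $r=3$ the group $G^\Gamma$ is $G_2$ or $\SO_4$, which is connected.

Let $r=2$, and let $\iota$ be the reflection $\omega(-1)\in\Gamma$. The identity component of $G^\iota$ is the centralizer of $\omega$. An element of $G^\Gamma$ lying in it belongs to the centralizer of $\lambda$ in $G^\sigma$, which is the identity component of $G^\Gamma$. Hence any other element of $G^\Gamma$ defines a constant section that avoids $\cP_\Delta$ along the image of the mirror of $\iota$. Every non-identity component at the origin thus lies on a divisor contained in $\cQ\setminus\cP_\Delta$.

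\emph{Step 2: Property} (M1). Over $y=0$, restriction to the axis $w'=0$ maps $\cP_\Delta$ to the standard model. This homomorphism is an isomorphism where $z$ is invertible, and by \eqref{fixed} it is an isomorphism on Lie algebras. It is therefore an open immersion, and hence an isomorphism, the fibres being connected.

\emph{Step 3: Property} (M2). For $y_0\neq0$ the curve $ww'=y_0$ is smooth, and its non-trivial inertia groups are generated by reflections. Every involution of $G$ is conjugate to one of those in Section~\ref{standard} with $m=2$; see \cite{st}. So we obtain standard models, either with $r=1$, or with $r=2$ and $d=1$. In the latter case the facet is a vertex. None of these data is exotic. At the points $(0,z_0)$ with $z_0\ne0$ the fibre is reductive.

\emph{Step 4: Property} (M3). The stabilizer $\Gamma_i\subset\Gamma$ of a simple root of $G$ above $\alpha_i$ is generated by reflections. We take $A_i=\Lambda[w,w']^{\Gamma_i}$. The weight space of $\alpha_i$ is a module of semi-invariants of $\Gamma_i$, hence is invertible over $A_i$.
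\end{proof}

\subsection{The remaining case}
Let $\cP$ be the model of type $D_4^{(3)}$ with $J=\{0,2\}$. The reflection $s'=\lambda(-1)\tau$ has fixed group $\SO_5\times\SO_3$. Its mirror is a double cover of the curve $D=\{z=-2y^3\}$, with deck transformation $\lambda(-1)$, and this element acts trivially on the factor $\SO_3$. Restriction to the mirror thus gives a homomorphism $\cP|_D\to\SO_3$. It is smooth and surjective, since this is already so on the constant subgroup $G^\Gamma=\SO_4$. The roots of $\SO_3$ are $\pm\alpha_0$.

For $J=\{2\}$ we define $\cP_\Delta$ to be the dilatation of $\cP$ along $D$, with centre the inverse image of the Borel subgroup with root $\alpha_0$. It is smooth and affine, and its formation commutes with restriction to the lines $y=y_0$, which are transversal to $D$; see \cite[Theorem~3.2]{mrr}. On such a line we dilate a parahoric group scheme in a parabolic subgroup of its special fibre, so we get a parahoric group scheme. For $y_0=0$ it has type $\{2\}$. For $y_0\ne0$ it has type $D_4^{(2)}$ with reductive quotient $\SO_5\times\GG_m$, which is not exotic. The dilatation changes neither $\cT$ nor the weight spaces of $\alpha_1$ and $\alpha_2$. This completes the proof of Proposition~\ref{models}.

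\part{Rigidity}

\section{The cohomology of the Iwahori group}\label{cohomology}

We view $I$ and $P$ as affine group schemes over $k$. For every parahoric group $Q\supset I$, the quotient $Q/I$ is a flag variety. Hence $H^*(Q,M)=H^*(I,M)$ for all $Q$-modules $M$, by Kempf's theorem \cite[II.4.7]{jan}. Let $Q_i\supset I$ be the parahoric group of type $\{i\}$, so that $Q_i/I=\mathbb P^1$. We regard characters of $S$ as one-dimensional $I$-modules.

\begin{lem}[\textit{cf.} \cite{dem}]\label{demazure}\leavevmode
\begin{enumerate}
\item Let $E$ be a module for the image of $I$ in the reductive quotient of $Q_i$. Suppose that on the Borel subgroup of $\SL_2$ it becomes $\Sym^c(k^2)\otimes\varpi$, where $c\geq0$ and $\varpi$ is the fundamental weight. Then $H^*(I,E)=0$.
\item Let $\chi\in\Phi$ and $n=\langle\chi,\alpha_i^\vee\rangle\ge2$. Then $H^t(I,\chi)\simeq H^{t-1}(I,\chi-(n-1)\alpha_i)$ for all $t$.
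\end{enumerate}
\end{lem}

\begin{proof}
We have $H^*(I,E)=H^*(Q_i,R\Ind_I^{Q_i}E)$. In (1) the associated bundle on $\mathbb P^1$ is $\cO(-1)^{c+1}$. In (2) we have $n\le4$, and $n=4$ occurs only when $\Phi$ is not reduced, in which case $2\in k^\times$. So $\Sym^{n-2}(k^2)$ is simple, and $R^1\Ind\chi\simeq\Ind(\chi-(n-1)\alpha_i)$; see \cite[II.5.2, II.5.3]{jan}.
\end{proof}

\begin{lem}\label{characters}
Let $\chi\in\Phi$.
\begin{enumerate}
\item $H^1(I,k)=0$.
\item $H^1(I,\chi)$ is one-dimensional if $\chi$ is one of $\alpha_0,\dots,\alpha_\ell$, and is zero otherwise.
\item $H^2(I,\chi)$ is at most one-dimensional. It is zero unless we are in case {\rm(T)} and $\chi=\alpha_j+(r-1)\alpha_i$ with $\{i,j\}=\{0,j_0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Iwahori group of $G^{\rm sc}_\sigma$ maps onto $I$, since $|Z(G^{\rm sc})|\in k^\times$. A homomorphism from it to $\GG_a$ extends uniquely to every standard parahoric subgroup. As the building is simply connected, $G^{\rm sc}_\sigma(k(\!(z)\!))$ is the colimit of these subgroups. This group is perfect, so the homomorphism is zero.

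For the other assertions, note that the coroots $\alpha_i^\vee$ span and satisfy a linear relation with positive coefficients. So we can choose $i$ with $n=\langle\chi,\alpha_i^\vee\rangle>0$. If $n=1$, all the cohomology of $\chi$ vanishes. Otherwise put $\chi'=\chi-(n-1)\alpha_i\in\Phi\cup\{0\}$.

(2) The group $H^1(I,\chi)=H^0(I,\chi')$ is non-zero exactly when $\chi'=0$. This forces $n=2$ and $\chi=\alpha_i$. Conversely, for $\chi=\alpha_i$ we may use the index $i$.

(3) If $H^2(I,\chi)=H^1(I,\chi')$ is non-zero, then $\chi'=\alpha_j$ for some $j$. The reflection of $\chi$ in $\alpha_i$ is then $\alpha_j-\alpha_i$, which must be a root. We conclude by Section~\ref{liedata}.
\end{proof}

\begin{prop}\label{h2}
The space $H^2(P,\hfr)$ is zero if $\Delta$ is not exotic, and is at most one-dimensional if $\Delta$ is exotic.
\end{prop}

\begin{proof}
If $\theta$ is conjugate to $0$ under the adjoint group, we take $\theta=0$. An inspection of the coefficients $g_i$ shows that then
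\begin{equation}\label{normal}
a_i(\theta)<1\quad\text{for every $i\geq1$ such that $r$ simple roots of $G$ lie above $\alpha_i$.}
\end{equation}
Put $M=\hfr$, with weight spaces $M_a$. The sums $M^{\ge h}$ of the weight spaces of height at least $h$ are $I$-submodules, and each $M^h=M^{\ge h}/M^{>h}$ is a sum of characters.

In case (T) we call an affine root \emph{critical} if it has the form
\[
v=a_j+(r-1)a_i+n\delta,\qquad\{i,j\}=\{0,j_0\},\quad n\in\ZZ,
\]
and we then put $v'=a_j+n\delta$. The gradient of $v$ is long. So $n$ is odd if $r=2$. If $r=3$, then $n\equiv-1\pmod 3$ for $j=0$ and $n\equiv-2\pmod 3$ for $i=0$. It follows that distinct critical roots have distinct heights, and that these heights are congruent to $r$ modulo $\hgt\delta$. By Lemma~\ref{characters}, $H^2(I,M_a)$ vanishes unless $a$ is critical or a multiple of $\delta$. At most one such weight occurs in each height.

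\emph{Step 1: The weights $n\delta$.} Let $0\le n<re$ and $h=\hgt(n\delta)$. We claim that the connecting map $H^2(I,M^h)\to H^3(I,M^{h+1})$ is injective.

By (M3), $M_{n\delta}$ has one coordinate for each $i\geq1$ such that $n\delta+a_i$ is an affine root, and this coordinate is given by $\ad e_i$. By \eqref{normal}, all these affine roots are weights of $M$. Hence
\[
(\ad e_i)_i\colon M_{n\delta}\longrightarrow\textstyle\bigoplus_{i\ge1}M_{n\delta+a_i}
\]
is injective. The space $H^1(I,\alpha_i)$ is spanned by the class of a two-dimensional module with weights $0$ and $\alpha_i$, which is acyclic by Lemma~\ref{demazure}(1). Its connecting map $H^2(I,k)\to H^3(I,\alpha_i)$ is thus bijective. The component of our connecting map with values in $H^3(I,M_{n\delta+a_i})$ is, up to a non-zero scalar, the tensor product of this bijection with $\ad e_i$. The claim follows.

\emph{Step 2: The critical roots.} Let $v$ be a critical weight of $M$, of height $h$, and suppose that $v'(\theta)\ge0$. We claim that $H^2(I,M_v)\to H^2(I,M/M^{>h})$ is zero.

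Let $Y\subset M/M^{>h}$ be the submodule spanned by the weights in $v'+\sum_t\mathbb Na_t$. It contains $M_v$, so it suffices to show that $H^2(I,Y)=0$. The module $Y$ has a quotient with the weights $v',v'+a_i,\dots,v$. These are the top $r$ weights of the $a_i$-string through $v$. That string spans the simple module $\Sym^r(k^2)$, because $r!\in k^\times$. The quotient is therefore $\Sym^{r-1}(k^2)\otimes\varpi$, which is acyclic. The remaining weights of $Y$ are different from $v$ and have heights between $h-r+2$ and $h$. So they are neither critical nor multiples of $\delta$, and they contribute nothing to $H^2$.

\emph{Step 3: The critical roots that remain.} We list the critical $v$ with $v(\theta)\ge0$ to which Step~2 does not apply. For these $n<0$.

Let $r=2$. Then $a_0(\theta)+a_{j_0}(\theta)\ge-n$, while $\sum g_ia_i(\theta)=1$. So $n=-1$, $a_0(\theta)+a_{j_0}(\theta)=1$, and the other $a_i(\theta)$ vanish. Both orderings of $\{0,j_0\}$ may be used in Step~2, so $a_0(\theta)$ and $a_{j_0}(\theta)$ are both less than $1$. Hence both are positive and $g_{j_0}=1$. These are the two exotic series.

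Let $r=3$, so that $\delta=a_0+2a_1+a_2$. If $j=0$, then $v=-a_2$ and $a_2(\theta)=0$, and the inequality $v'(\theta)<0$ says that $\theta\neq0$. Thus $J=\{2\}$ or $\{0,2\}$. If $i=0$, then $v=-3a_1-2a_2$ and $J=\{1,2\}$.

So exactly one critical root remains if $\Delta$ is exotic, and none otherwise.

\emph{Step 4: Conclusion.} Let $\eta\in H^2(I,M)$ be non-zero, and let $h$ be maximal such that $\eta$ comes from $M^{\ge h}$. The resulting class in $H^2(I,M^h)$ is killed by the connecting map and has non-zero image in $H^2(I,M/M^{>h})$. By Steps 1--3, $\Delta$ is exotic and $h$ is the height of the remaining critical root $v$. Thus $H^2(I,M)$ injects into $H^2(I,M/M^{>h})$, with image contained in that of $H^2(I,M_v)$.
\end{proof}

\section{First-order deformations}\label{firstorder}

By \cite[III, \S3]{sga3}, the liftings of a smooth affine group scheme with closed fibre $H$ along a small extension with ideal $\mathfrak a$, if there are any, form a torsor under $H^2(H,\hfr)\otimes\mathfrak a$. The class of a deformation $H_\varepsilon$ over $k[\varepsilon]$ is that of the extension $\Res_{k[\varepsilon]/k}H_\varepsilon$ of $H$ by $\hfr$. Let $P_e$ be the kernel of $P\to H$. We have the exact sequence
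\begin{equation}\label{inflation}
\Hom_P(P_e,\hfr)\longrightarrow H^2(H,\hfr)\longrightarrow H^2(P,\hfr),
\end{equation}
whose first map sends $\psi$ to the push-out of the extension $P$ along $\psi$.

\subsection{Moving the congruence subgroup}
Division by $z^e$ gives an equivariant homomorphism $\kappa\colon P_e\to P_e/P_{2e}\simeq\hfr$.

\begin{lem}\label{hom}
Every $\psi\in\Hom_P(P_e,\hfr)$ is of the form $b\kappa$ with $b\in k[z]/z^e$.
\end{lem}

\begin{proof}
\emph{Step 1.} Put $\cT_e=P_e\cap\cT(k[[z]])$. By equivariance, $\psi(\cT_e)\subset\hfr^S$. Let $\alpha$ be a root of $T$ in $G$, and let $O_\alpha$ be $k[[z]]$ or $k[[u]]$ according as $\sigma$ fixes $\alpha$ or not. Then $\alpha$ maps $\cT_e$ onto $1+z^eO_\alpha$, and the weight space of $\alpha|_S$ in $\hfr$ is free of rank one over $O_\alpha/z^e$.

For $t\in\cT_e$ and $x$ in the corresponding root subgroup of $P$, we have $\psi(xtx^{-1}t^{-1})=(\Ad x-1)\psi(t)$. Take the component $\psi_\alpha$ of weight $\alpha|_S$, working modulo the root subgroup of $2\alpha|_S$ if there is one. We get
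\[
\psi_\alpha\big((\alpha(t)-1)x\big)=\alpha(\psi(t))\,x .
\]
Let $b_\alpha\in O_\alpha/z^e$ be the value of $\alpha(\psi(t))$ when $\alpha(t)=1+z^e$. The identity gives
\begin{equation}\label{balpha}
\psi_\alpha(z^ex)=b_\alpha x,\qquad\alpha(\psi(t))=b_\alpha\,\alpha(\kappa(t))\quad\text{for all }t\in\cT_e .
\end{equation}
The group $P_e$ is generated by $\cT_e$ and the commutators above. So it suffices to show that the $b_\alpha$, for $\alpha$ simple, are all equal to one element of $k[z]/z^e$.

\emph{Step 2.} Suppose that $\alpha$, $\beta$ and $\alpha+\beta$ are roots, and that $(\alpha,\beta)$ takes the values $(1,0)$ and $(0,1)$ on $\hfr^S$. Then \eqref{balpha} gives $b_\alpha=b_{\alpha+\beta}=b_\beta$. This applies to adjacent simple roots in different $\sigma$-orbits, and so it settles the cases in which $\sigma$ fixes a node.

In type $A_{2\ell}^{(2)}$, let $\gamma$ be the sum of the two middle simple roots. It is fixed by $\sigma$. If $\ell\ge2$, the same argument applies to $\gamma$ and a neighbouring simple root, and again we are done.

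\emph{Step 3.} There remains the type $A_2^{(2)}$, with $\gamma=\alpha+\sigma\alpha$. After subtracting $b_\gamma\kappa$ we may assume that $b_\gamma=0$. By \eqref{balpha}, every multiple of $b_\alpha$ has trace zero in $k[z]/z^e$. Hence $b_\alpha\in k\cdot u^{2e-1}$.

Suppose that $a_0(\theta)>0$. Commutators in the root subgroup of $\alpha$ lie in that of $\gamma$, on which $\psi$ vanishes. So $[e_1,b_\alpha e_1]=0$ in $\hfr$. But $[e_1,u^{2e-1}e_1]$ spans the weight $2e\delta-a_0$, which occurs in $\hfr$. Thus $b_\alpha=0$.

Suppose that $a_0(\theta)=0$. Then the roots $\pm\gamma$ give a subgroup $\SL_2(k[[z]])$ of $P$. Its congruence subgroup of level $e$ is normally generated by root elements, so $\psi$ kills $\gamma^\vee(1+z^e)$. Since $\langle\alpha,\gamma^\vee\rangle=1$, again $b_\alpha=0$.
\end{proof}

\subsection{Deforming a Serre relation}

\begin{lem}\label{serre}
If $\Delta$ is exotic, the class of $H_\varepsilon=\cP_\Delta(\varepsilon,z^e)$ has non-zero image in $H^2(P,\hfr)$.
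\end{lem}

\begin{proof}
Otherwise $P\to H$ lifts to $\Res_{k[\varepsilon]/k}H_\varepsilon$. After a conjugation the lift is the identity on $S$. Let $\{i,j\}=\{0,j_0\}$. In $\pfr$ we have $(\ad e_i)^{r-1}e_j=0$, since the weight of this vector is not an affine root. So $e_i$ and $e_j$ have lifts to $\Lie H_\varepsilon$ which satisfy the same relation. We show that such lifts do not exist. The model for $J=\{2\}$ maps to that for $J=\{0,2\}$, so it is enough to treat the dihedral models.

For these, the Lie algebra
\[
\Lie H_\varepsilon=\big(\gfr\otimes k[w,w']/(y^2,z^e)\big)^\Gamma
\]
is graded by the degree in $w$ and $w'$. Order the pair so that $e_i=wX$ has degree $1$. Then $e_j$ has degree $1$ if $r=2$, and degree $0$ if $r=3$. In both cases $(\ad e_i)^{r-2}e_j=wW$, with $W\neq0$ and $[X,W]=0$. For the homogeneous lifts, the left side of the relation is
\[
[\,wX+w'sX,\ wW+w'sW\,]=y\big([X,sW]+[sX,W]\big)=2y\,[X,sW].
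\]
The last equality follows from \eqref{fixed}, since $[X,sW]\in\gfr^\rho$.

Let $v$ be the critical root found in Step~3 of Proposition~\ref{h2}; it satisfies $v(\theta)=0$. The non-zero element $w^{-1}sW$ of the loop algebra has weight $v-a_i$. As the $a_i$-string through $v$ spans a simple module, $[X,sW]\ne0$.

Any other lifts differ from the homogeneous ones by multiples of $y$. This changes the bracket only in degrees at least $3$, because one of the unchanged factors has degree $1$. So the bracket is never zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
Let $b\in k[z]$ have degree less than $e$, and put $f=z^e-\varepsilon b$. Since $z^{2e}\in(f)$, the group $P$ maps to $\Res_{k[\varepsilon]/k}\cP_\Delta(0,f)$. The restriction of this map to $P_e$ is $b\kappa$. By Lemma~\ref{hom} and \eqref{inflation}, the classes obtained by varying $f$ make up the kernel of $H^2(H,\hfr)\to H^2(P,\hfr)$. Now apply Proposition~\ref{h2} and Lemma~\ref{serre}.
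\end{proof}

\subsection{Versality at every point}
Fix data $\Delta_i$ and degrees $e_i$. Let $B$ be the affine space over $\bigotimes_i\Lambda_{\Delta_i}$ which parametrizes the $y_i$ and the $f_i$. It is smooth over $\ZZ$. Let $\cP_B=\prod_i\cP_{\Delta_i}(y_i,f_i)$ be the universal group scheme.

\begin{prop}\label{versal}
Let $t_0\in B(k)$. The fibre $\cP_{t_0}$ is a tame parahoric group. Let $R'\to R$ be a surjection of Artinian local rings with residue field $k$, let $t\in B(R)$ lift $t_0$, and let $\cG'$ be a smooth affine $R'$-group scheme. Then every isomorphism $\cG'_R\simeq\cP_t$ lifts to an isomorphism $\cG'\simeq\cP_{t'}$ for some lift $t'\in B(R')$ of $t$.
\end{prop}

\begin{proof}
Factor each $f_i$ at $t_0$ into powers of distinct linear polynomials. By (M2), this writes $\cP_{t_0}$ as a product of groups $H_\nu$ of the form $\cP_{\Delta'}(0,z^{e'})$. We have $H^0(H_\nu,\hfr_\nu)=0$ by (M3), and $H^1(H_\nu,k)=0$ by Lemma~\ref{characters}(1). The K\"unneth formula gives
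\[
H^2(\cP_{t_0},\Lie\cP_{t_0})=\textstyle\bigoplus_\nu H^2(H_\nu,\hfr_\nu).
\]
Coprime factors of the $f_i$ can be varied independently. By (M2), each $f_i$ yields at most one exotic factor, namely at $z=0$ when $y_i=0$, and the parameter $y_i$ is then available for it. By Theorem~\ref{first}, the Kodaira--Spencer map of $\cP_B$ at $t_0$ is surjective.

We may assume that $R'\to R$ is a small extension. Choose any lift $t'$. The difference between the liftings $\cG'$ and $\cP_{t'}$ lies in the image of the Kodaira--Spencer map, so it can be removed by changing $t'$.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{A scheme of homomorphisms}
Homomorphisms between non-reductive group schemes are in general not parametrized by a scheme. The following lemma is what we need instead. We now write $S$ and $\cT$ for the products of the corresponding subgroups of the factors of $\cP_B$.

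\begin{lem}\label{representable}
Let $X$ be a Noetherian $B$-scheme, and let $\cP$ be the pull-back of $\cP_B$. Let $\cG$ be a smooth affine $X$-group scheme with connected fibres. Consider pairs of homomorphisms $\iota\colon S\to\cG$ and $q\colon\cG\to\cP$ such that $q$ is \'etale and $q\iota$ is the inclusion. The functor of such pairs is represented by a scheme locally of finite type over $X$.
\end{lem}

\begin{proof}
The functor $\Hom(S,\cG)$ is represented by a smooth scheme \cite[XI, 4.2]{sga3}, so we may fix $\iota$. A regular dominant cocharacter of $S$ defines open big cells
\[
\Omega=U^-\times Z\times U^+\subset\cG,\qquad U_{\cP}^-\times\cT\times U_{\cP}^+\subset\cP,
\]
all of whose factors are smooth with connected fibres \cite[2.1.8]{cgp}. A homomorphism $q$ as in the statement respects these factors.

The coordinate rings of $U^\pm$ are graded, with locally free pieces of finite rank. Hence the $S$-equivariant morphisms $q^\pm\colon U^\pm\to U^\pm_{\cP}$ with invertible differential at the identity form a scheme of finite type. Given $q^\pm$, the adjoint action yields a homomorphism
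\[
Z\longrightarrow\GL(\Lie U^+)\simeq\GL(\Lie U^+_{\cP}).
\]
By (M3), $\cT$ is a closed subgroup of the target. We impose that this homomorphism factor through $\cT$; it must then be the restriction of $q$ to $Z$. We obtain a morphism $\Omega\to\cP$, and we impose that it be multiplicative wherever this makes sense.

Both conditions ask for the vanishing of functions on smooth schemes with connected fibres and an identity section. So they can be tested on the infinitesimal neighbourhoods of that section. These are finite and locally free over the base, and hence both conditions are closed. When they hold, $\Omega\to\cP$ extends uniquely to a homomorphism $q$ on $\cG$, by \cite[XVIII, 2.3]{sga3}, and $q\iota$ is the inclusion by equivariance. Finally, it is an open condition that $q$ be \'etale.
\end{proof}

Any such $q$ is surjective, since the fibres of $\cP$ are connected. Its kernel is \'etale and normal, hence central. As $\cP$ has trivial centre, the kernel is the centre of $\cG$.

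\subsection{Proof of Theorem~\ref{main}}
By approximation we may assume that $X$ is of finite type over $\ZZ$. Apply Lemma~\ref{representable} over $X\times B$. We obtain a scheme $\mathcal W$, locally of finite type over $X$, which parametrizes triples $(t,\iota,q)$ with $t$ a point of $B$. The given isomorphism of the geometric fibre at $\xi$ is a $k$-point of $\mathcal W$.

Over an Artinian local ring with residue field $k$, any $q$ lifting this isomorphism is itself an isomorphism, and it determines $\iota$. Proposition~\ref{versal} therefore says that $\mathcal W\to X$ satisfies the infinitesimal criterion for smoothness at this point. So $\mathcal W\to X$ has a section over an \'etale neighbourhood of $\xi$. \qed

\subsection{Proof of Corollary~\ref{split}}
Here $f=z-g$ and $\cT=S$. The centralizer of $\iota(S)$ in $\cG$ is smooth, with connected fibres of the same dimension as $S$. Hence it equals $\iota(S)$. The centre of $\cG$ is contained in it, so $q$ has trivial kernel. \qed

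\subsection{Proof of Theorem~\ref{stack}}
Affine group schemes satisfy descent, so $\mathrm{Par}$ is a stack. Its objects have trivial centre. By Theorem~\ref{main}, each of them is \'etale locally a pull-back of some $\cP_B$. For two such pull-backs, the scheme of Lemma~\ref{representable} represents the functor of isomorphisms. So the diagonal of $\mathrm{Par}$ is representable and locally of finite presentation.

By Proposition~\ref{versal} and the infinitesimal criterion, the morphisms $B\to\mathrm{Par}$ are smooth. They are jointly surjective by definition. Hence $\mathrm{Par}$ is algebraic, and it is smooth over $\ZZ$ because each $B$ is. The fibre of $\cP_B$ is adjoint semisimple when every $f_i$ has distinct roots, none of which lies on the locus where $\cP_{\Delta_i}$ degenerates. This holds on a dense open subset of $B$. \qed

\subsection{Two remarks}

\begin{rem}\label{centre}
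The centre in Theorem~\ref{main} can be non-trivial. Take $N_\Delta$ and $2$ invertible in $k$, and put $R=k[b]$. Let $\cG$ be the quotient of $\Res_{(R[z]/(z^2-b))/R}G^{\rm sc}$ by the constant subgroup $Z(G^{\rm sc})$. Its fibre at $b=0$ is the tame parahoric group $G\ltimes\gfr$. Its other geometric fibres are the quotient of $G^{\rm sc}\times G^{\rm sc}$ by the diagonal centre.
\end{rem}

\begin{rem}\label{isogeny}
Theorem~\ref{main} remains true when the geometric fibre at $\xi$ is a central extension of a tame parahoric group by a finite group of order invertible in $k$. This covers the special fibres of parahoric group schemes of simply connected groups. Indeed, the finite group lies in a maximal torus of the fibre, and this torus lifts to an \'etale neighbourhood \cite[XI, 5.8]{sga3}. The lifted finite group acts trivially on $\Lie\cG$ near $\xi$, so it is central there. One applies the theorem to the quotient.
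\end{rem}

\end{document}
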